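\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Sharper path and cycle partitions of two-coloured complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a complete $k$-partite graph with red and blue edges in which no class holds more than half of the vertices. For $k\ge 3$ we partition $G$ into a monochromatic path and a monochromatic cycle of different colours. This strengthens the two-path theorem of Schaudt and Stein in the way they suggested.

For $k=2$ we partition $G$ into three monochromatic cycles. This is optimal, and improves the bound of four due to Benevides, Quintino and Talon. We deduce that five cycles suffice for every $k$, and four if $G$ has even order, and we give tripartite examples that need four. The previous bound was 14, for large graphs. All our results hold for graphs of every order.

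\noindent\textbf{keywords:} monochromatic cycle partition, monochromatic path partition, complete bipartite graph, complete multipartite graph
\end{abstract}

\section{Introduction}
\subsection{State of the art}

In this paper a graph is \emph{coloured} if each of its edges is red or blue. As usual in this area, the empty graph, a single vertex and a single edge count both as paths and as cycles, and the first two count as having either colour. Thus a partition into $t$ cycles is a partition into at most $t$ non-empty cycles.

Every coloured complete graph has a vertex partition into a red and a blue path~\cite{GG67}. Lehel conjectured that the two paths can be replaced by cycles. This was confirmed for large graphs in~\cite{LRS98,A08}, and for all graphs by Bessy and Thomass\'e~\cite{BT10}.

In the balanced complete bipartite graph there is an obstacle. A colouring is \emph{split} if both classes can be divided into two non-empty parts, $A\cup B$ and $A'\cup B'$, so that the edges between $A$ and $A'$ and between $B$ and $B'$ are blue, and all other edges are red. For every other colouring, Pokrovskiy~\cite{Pok14} found a partition into a red and a blue path, and Stein~\cite{St23} showed that one of the two paths can be taken to be a cycle.

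Partitions into cycles alone have proved harder. Haxell~\cite{Hax97} showed that a bounded number of monochromatic cycles is enough, and Schaudt and Stein~\cite{SS} obtained the bound 12 for large graphs. The best bound so far is the following.

\begin{theorem}[Benevides, Quintino and Talon~\cite{BQT}]\label{thm:BQT}
Four monochromatic cycles suffice to partition any coloured balanced complete bipartite graph.
\end{theorem}

Split colourings may require three cycles, so the optimal number is three or four. Lang, Schaudt and Stein~\cite{LSS17} report a personal communication that it is three for large graphs, but according to~\cite{BQT} no proof was published.

\medskip

The multipartite problem was introduced by Schaudt and Stein~\cite{SS}. Following them, we call a complete multipartite graph on $n$ vertices \emph{fair} if each class has at most $n/2$ vertices. Classes are always non-empty. Their main theorem says that the obstacle disappears once there are three classes. We quote it in the form given by Lemmas~2.1--2.3 of their paper.

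\begin{theorem}[Schaudt and Stein~\cite{SS}]\label{thm:SSpaths}
For $k\ge3$, the vertices of any coloured fair complete $k$-partite graph can be covered by a red and a blue path that have a common endvertex and are otherwise disjoint. In particular, there is a partition into a red and a blue path.
\end{theorem}

They deduced that a path and a cycle of different colours cover all but one vertex, and suggested that no vertex needs to be left out. With the regularity method they also proved a bound for cycles.

\begin{theorem}[Schaudt and Stein~\cite{SS}]\label{thm:SScycles}
Fourteen monochromatic cycles suffice to partition any sufficiently large coloured fair complete multipartite graph.
\end{theorem}

\subsection{Our Contribution}

We improve each of these three theorems. Our first result confirms the suggested strengthening of Theorem~\ref{thm:SSpaths}.

\begin{theorem}\label{thm:pathcycle}
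For $k\ge 3$, every coloured fair complete $k$-partite graph has a partition into a monochromatic path and a monochromatic cycle of different colours.
\end{theorem}

The proof, given in Section~\ref{sec:paths}, starts from Theorem~\ref{thm:SSpaths}. Our second result determines the optimal number in Theorem~\ref{thm:BQT}.

\begin{theorem}\label{thm:three}
Every coloured balanced complete bipartite graph has a partition into three monochromatic cycles.
\end{theorem}

Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}. We choose a red cycle that separates the rest of the red graph as evenly as possible. If the two sides have equal size, two blue cycles cover them. Otherwise the choice of the cycle forces many of its chords to be blue, and we use these chords to cover the cycle in blue. This last step is Lemma~\ref{lem:dissolve}, which is proved in Section~\ref{sec:dissolve}.

Two ingredients of this strategy have earlier sources. Separating the red graph evenly by a path goes back to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12} and to Pokrovskiy~\cite{Pok14}. In~\cite{Pok23}, Pokrovskiy treats the bipartite case and also studies cycles with a sparse complement. Exploiting the chords forced on an extremal cycle is in the spirit of the proof of Bessy and Thomass\'e~\cite{BT10}.

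\medskip

In Section~\ref{sec:multi} we combine Theorem~\ref{thm:three} with the known bipartite Ramsey numbers of cycles to improve Theorem~\ref{thm:SScycles}.

\begin{theorem}\label{thm:multi}
Every coloured fair complete multipartite graph on $n$ vertices has a partition into four monochromatic cycles if $n$ is even, and into five if $n$ is odd. If some class has $\lfloor n/2\rfloor$ vertices, these numbers drop to three and four, respectively.
\end{theorem}

The next example shows that the second part of Theorem~\ref{thm:multi} is sharp for both parities, and that Theorem~\ref{thm:three} does not extend to tripartite graphs. It also shows that the path in Theorem~\ref{thm:pathcycle} cannot be made a cycle. The best constant in Theorem~\ref{thm:SScycles} is therefore four or five; we do not determine which.

\begin{proposition}\label{prop:lower}
For every $m\ge10$, some colouring of $K_{m,m}$ has no partition into two monochromatic cycles, and some colouring of $K_{m,m,1}$ has no partition into three.
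\end{proposition}

\begin{proof}
Give $K_{m,m}$ the split colouring with $|A|=m-2$, $|B|=2$, $|A'|=\lceil m/2\rceil$ and $|B'|=\lfloor m/2\rfloor$. No monochromatic path meets both $A$ and $B$, and a monochromatic path contains at most $\lceil m/2\rceil+1\le|A|-2$ vertices of $A$. Hence any two monochromatic paths miss at least two vertices. This gives the first statement, which is well known.

Now add a vertex $z$, joined in blue to $A\cup B$ and in red to $A'\cup B'$. Both colours still form bipartite graphs, and the number of vertices is odd. So in a partition into three monochromatic cycles, one cycle is a single vertex. After deleting $z$, the other two become monochromatic paths that miss at most one vertex of $K_{m,m}$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:pathcycle}}\label{sec:paths}

We write $|H|$ for the number of vertices of a graph $H$. Suppose that $G$ is a counterexample to Theorem~\ref{thm:pathcycle}. A \emph{path pair} is a partition $(R,B)$ of $G$ into a red path $R$ and a blue path $B$. Both paths of a path pair have at least three vertices, since a shorter path is also a cycle. So a path pair has four distinct endvertices.

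The first claim adapts an argument of Stein~\cite[Section~4.1]{St23} for bipartite graphs.

\begin{claim}\label{clm:threeends}
For every path pair, some class contains at least three of the four endvertices.
\end{claim}

\begin{proof}
Otherwise two disjoint edges join the endvertices of one path to those of the other. Then $G$ has a Hamilton cycle consisting of a red path $(p_0,\dots,p_m)$ and a blue path $Q$ from $p_m$ to $p_0$, each with at least one edge. Choose such a cycle with $m$ minimal. As $(p_1,\dots,p_{m-1})$ and $Q$ form a path pair, we have $m\ge4$.

If $p_0p_m$ is an edge, then it closes one of the two paths to a monochromatic cycle, and the interior of the other path covers the remaining vertices. So $p_0$ and $p_m$ lie in the same class, and the edges $p_0p_{m-1}$ and $p_1p_m$ exist. If $p_0p_{m-1}$ is red, then the red cycle $(p_0,\dots,p_{m-1})$ and the blue path $Q-p_0$ partition $G$. So this edge is blue, and by symmetry so is $p_1p_m$. Now the red path $(p_1,\dots,p_{m-1})$ and the blue path $p_1p_mQp_0p_{m-1}$ contradict the minimality of~$m$.
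\end{proof}

Theorem~\ref{thm:SSpaths} yields a path pair in which an endvertex of the red path is adjacent to an endvertex of the blue path. By Claim~\ref{clm:threeends}, some class $X$ contains exactly three endvertices of this pair. The same claim shows that
\begin{equation}\label{eq:nottwo}
\text{no path pair has exactly two endvertices in $X$.}
\end{equation}

Call an edge \emph{outer} if it has no end in $X$. If our pair contained no outer edge, both paths would alternate between $X$ and its complement. Then $|X|=(|G|+1)/2$, contrary to fairness. By the symmetry of the colours, we may assume that the blue path contains an outer edge.

Call a path pair \emph{good} if it has exactly three endvertices in $X$ and its blue path contains an outer edge. Let $R=(r_1,\dots,r_s)$ and $B=(b_1,\dots,b_t)$ form a good pair with $s$ maximal.

\begin{claim}\label{clm:ends}
After reversing $B$ if necessary, we have $r_1,r_s,b_1\in X$ and $b_t\notin X$. Moreover, $s\ge4$, and the edges $b_tr_1$, $b_tr_s$, $r_1r_{s-1}$ and $r_2r_s$ are blue.
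\end{claim}

\begin{proof}
Suppose that $r_s\notin X$, so that $r_1,b_1,b_t\in X$. The edges $r_sb_1$ and $r_sb_t$ are not both blue, as otherwise $B+r_s$ is a blue cycle and $R-r_s$ is a red path. Say $r_sb_1$ is red. Then $(R+b_1,B-b_1)$ is a good pair, against the maximality of $s$. Hence $r_s\in X$, and likewise $r_1\in X$. So we may assume that $b_1\in X$ and $b_t\notin X$.

If $b_tr_s$ is red, then $(R+b_t,B-b_t)$ is a path pair, and $b_{t-1}\in X$ by~\eqref{eq:nottwo}. This pair is good, which is again a contradiction. So $b_tr_s$ is blue. If $r_1r_{s-1}$ is red, then the red cycle $R-r_s$ and the blue path $B+r_s$ partition $G$. So $r_1r_{s-1}$ is blue, and in particular $s\ge4$. Reversing $R$ gives the other two edges.
\end{proof}

Note that Claim~\ref{clm:ends} applies to every good pair whose red path has $s$ vertices.

\begin{claim}\label{clm:b1}
The edges $b_1r_2$ and $b_1r_{s-1}$ are blue.
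\end{claim}

\begin{proof}
By symmetry, suppose that $b_1r_{s-1}$ is red. Then $(r_1,\dots,r_{s-1},b_1)$ and $(r_s,b_t,\dots,b_2)$ form a good pair, so $r_1b_2$ is blue by Claim~\ref{clm:ends}. Thus $K=(r_1,b_2,\dots,b_t)$ is a blue cycle. It contains an outer edge and a vertex of $X$, so it has three consecutive vertices $x,u,w$ with $x\in X$ and $u,w\notin X$.

If $b_1u$ is blue, then $K+b_1$ has a spanning blue path from $b_1$ to $w$. Together with the red path $(r_2,\dots,r_s)$, it contradicts~\eqref{eq:nottwo}. So $b_1u$ is red. Using the red path $(r_2,\dots,r_{s-1},b_1)$ instead, we see that $r_su$ is red as well. But now the red path $(r_2,\dots,r_s,u,b_1)$ and the blue path $K-u$ contradict~\eqref{eq:nottwo}.
\end{proof}

\begin{claim}\label{clm:b1all}
If $r_i\notin X$ and a neighbour of $r_i$ on $R$ lies in $X$, then $b_1r_i$ is blue.
\end{claim}

\begin{proof}
The edge $r_sb_2$ is red, since otherwise the blue cycle
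\[
(b_2,\dots,b_t,r_1,r_{s-1},b_1,r_2,r_s)
\]
and the red path $(r_3,\dots,r_{s-2})$ partition $G$. By symmetry $r_1b_2$ is red, so $R+b_2$ is a red cycle.

Suppose that $b_1r_i$ is red. Then $V(R)\cup\{b_1,b_2\}$ is spanned by a red path from $b_1$ to a vertex of $X$. This path forms a path pair with $(b_3,\dots,b_t)$, and $b_3\in X$ by~\eqref{eq:nottwo}. Neither $b_1b_2$ nor $b_2b_3$ is outer, so the pair is good. This contradicts the maximality of $s$.
\end{proof}

To finish, we grow two blue paths that cross back and forth between the two halves of $R$. Blue edges of this kind are also used in~\cite{BQT}. Let $j\le s/2$ be maximal such that
\begin{enumerate}[(i)]
\item for $i\le j$, both $r_i$ and $r_{s+1-i}$ lie in $X$ if $i$ is odd, and outside $X$ if $i$ is even;
\item for $i<j$, the edges $r_ir_{s-i}$ and $r_{i+1}r_{s+1-i}$ are blue.
\end{enumerate}
The value $j=1$ has these properties. The edges in (ii) form two disjoint blue paths of order $j$, which start at $r_1$ and $r_s$ and cover the first $j$ and the last $j$ vertices of $R$. Let $J$ be the one that ends at $r_j$, and let $J'$ be the other. Put $M=(r_{j+1},\dots,r_{s-j})$.

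Take an initial segment of each of $J$ and $J'$, and suppose that one of the two segments has even order. Unless it is empty, its last vertex is joined to $b_1$ in blue, by Claim~\ref{clm:b1all}. The first vertex of the other segment, if any, is joined to $b_t$ in blue, by Claim~\ref{clm:ends}. Hence
\begin{equation}\label{eq:join}
\text{two such segments and $B$ can be concatenated to one blue path.}
\end{equation}

If $j$ is odd, then $M$ is non-empty and $r_{j+1},r_{s-j}\notin X$. If $j$ is even, then $M$ and the blue path $J'BJ$ form a path pair, and the endvertices of the blue path are $r_j$ and a vertex of $X$. If $r_{j+1}$ were outside $X$, the endvertices of this pair would meet three different classes, contrary to Claim~\ref{clm:threeends}. So in this case $r_{j+1}\in X$, and by symmetry $r_{s-j}\in X$.

In both cases $r_jr_{s-j}$ is an edge. If it is red, then $(r_j,\dots,r_{s-j})$ is a red cycle, and by~\eqref{eq:join} the paths $J-r_j$, $J'$ and $B$ form one blue path on the remaining vertices. So $r_jr_{s-j}$ is blue, and in particular $|M|\ge2$. By symmetry $r_{j+1}r_{s+1-j}$ is blue. Thus $j+1$ satisfies (i) and (ii), and this contradiction proves Theorem~\ref{thm:pathcycle}.\qed

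\section{Covering bipartite graphs with three cycles}\label{sec:three}

\subsection{Preliminaries}

In this section and the next, $G$ is a coloured balanced complete bipartite graph with classes $X$ and $Y$. For a set $U$ of vertices, put $U_X=U\cap X$ and $U_Y=U\cap Y$. We need the following classical condition for Hamilton cycles.

\begin{theorem}[Moon and Moser~\cite{MM63}]\label{thm:MM}
Let $H$ be a bipartite graph with $m\ge2$ vertices in each class. If any two non-adjacent vertices from different classes have degree sum at least $m+1$, then $H$ has a Hamilton cycle.
\end{theorem}

Our first lemma closes a system of blue paths to cycles.

\begin{lemma}\label{lem:close}
Let $H$ be a balanced induced subgraph of $G$, and let $A\subseteq V(H)$. Suppose that $H-A$ has a partition into exactly $|A|$ non-empty blue paths, and that all edges between $A$ and the endvertices of these paths are blue. Then $H$ has a partition into two blue cycles.
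\end{lemma}

\begin{proof}
Say $\alpha$ of the paths have both ends in $X$, and $\beta$ have both ends in $Y$, where one-vertex paths are included. Let $\gamma$ be the number of the other paths. Then $|A_X|+\alpha=|A_Y|+\beta$ and $\alpha+\beta+\gamma=|A_X|+|A_Y|$. So $\gamma$ is even, $|A_Y|=\alpha+\gamma/2$ and $|A_X|=\beta+\gamma/2$.

If $\gamma=0$, one cycle alternates between $A_Y$ and the paths of the first kind, and another alternates between $A_X$ and the paths of the second kind. If $\gamma>0$, arrange the paths cyclically as follows: a path running from $Y$ to $X$, the $\alpha$ paths of the first kind, a path from $X$ to $Y$, the $\beta$ paths of the second kind, and the remaining paths, alternately from $Y$ to $X$ and from $X$ to $Y$. At $\alpha+\gamma/2$ junctions both ends lie in $X$, and at the other $\beta+\gamma/2$ junctions both lie in $Y$. Inserting the vertices of $A$ at the junctions gives a single blue cycle.
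\end{proof}

The second lemma is our main tool. It turns a red cycle that admits no small modification into few blue paths.

\begin{lemma}\label{lem:dissolve}
Let $C$ be a non-empty red cycle of even order in $G$, and let $L\subseteq V(C)$. Assume the following.
\begin{enumerate}[\rm(a)]
\item If $a,b\notin L$ are consecutive on $C$, then no red cycle has vertex set $V(C)\setminus\{a,b\}$.
\item No red path with both ends in $L$ has vertex set $V(C)$, or vertex set $V(C)\setminus\{a\}$ with $a\notin L$. This includes paths consisting of one vertex of $L$.
\end{enumerate}
Then $|C|-2|L|\ge2$. Moreover, for every $t$ with $2\le t\le|C|-2|L|$, there is a partition of $V(C)$ into a blue cycle of even order, possibly empty, and exactly $t$ non-empty blue paths whose endvertices lie outside $L$.
\end{lemma}

We postpone the proof of Lemma~\ref{lem:dissolve} to Section~\ref{sec:dissolve}.

\subsection{Proof of Theorem~\ref{thm:three}}

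Suppose that $G$ has no partition into three monochromatic cycles. A \emph{separation} is a triple $(C,S,T)$, where $C$ is a red cycle of even order, the sets $V(C)$, $S$, $T$ partition $V(G)$, and all edges between $S$ and $T$ are blue. Any of the three parts may be empty, so separations exist.

Choose a separation for which $\bigl||T|-|S|\bigr|$ is minimal, and name the sides so that $|T|-|S|=2d\ge0$. As $G-V(C)$ is balanced, $d$ is an integer and
\begin{equation}\label{eq:sizes}
|T_X|=|S_Y|+d,\qquad |T_Y|=|S_X|+d.
\end{equation}
By minimality,
\begin{equation}\label{eq:jump}
\text{every separation $(C',S',T')$ with $|T'|-|S'|<2d$ has $|T'|-|S'|\le-2d$.}
\end{equation}
We mostly use~\eqref{eq:jump} in the following form. Let $I\subseteq V(C)$ send no red edge to $T$, let $P\subseteq T$, and suppose that $I\cup P\ne\emptyset$. If a red cycle $C'$ of even order has vertex set $(V(C)\setminus I)\cup P$, then $(C',S\cup I,T\setminus P)$ is a separation, and so
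\begin{equation}\label{eq:move}
|I|+|P|\ge4d.
\end{equation}

A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{claim}\label{clm:forest}
$G[T]$ contains no blue linear forest with $2d$ edges. In particular, $d\ge1$.
\end{claim}

\begin{proof}
Such a forest partitions $T$ into $|T|-2d=|S|$ blue paths. By Lemma~\ref{lem:close} with $A=S$, two blue cycles then partition $G-V(C)$.
\end{proof}

\begin{claim}\label{clm:connected}
The red subgraph of $G[T]$ is connected, and $C$ is non-empty.
\end{claim}

\begin{proof}
Suppose that $T$ is the disjoint union of non-empty sets $T_1$ and $T_2$ with no red edge between them. Write $|S|+|T|=2m$. Applying~\eqref{eq:jump} to $(C,S\cup T_1,T_2)$ gives $|T_2|<m$. Similarly $|T_1|<m$, so $m\ge2$. Also $|S|<m$.

Let $H$ be the graph on $S\cup T$ formed by the edges between different sets among $S,T_1,T_2$. All its edges are blue. If $x\in X$ and $y\in Y$ are non-adjacent in $H$, they lie in the same set $W\in\{S,T_1,T_2\}$, and their degree sum is $2m-|W|\ge m+1$. By Theorem~\ref{thm:MM}, $H$ has a Hamilton cycle. This cycle and $C$ partition $G$, a contradiction.

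Since $|T|\ge2$, it follows that $G[T]$ has a red edge. If $C$ were empty, taking this edge as $C'$ would violate~\eqref{eq:move}.
\end{proof}

\begin{claim}\label{clm:done}
We have $d=1$.
\end{claim}

\begin{proof}
Suppose that $d\ge2$. Let $L$ be the set of vertices of $C$ that send a red edge to $T$. Condition (a) of Lemma~\ref{lem:dissolve} holds by~\eqref{eq:move}.

Let $Q$ be a red path in $G[V(C)]$ with both ends in $L$, and suppose that $I=V(C)\setminus V(Q)$ is disjoint from $L$. We show that
\begin{equation}\label{eq:gap}
|I|\ge d+1.
\end{equation}
By Claim~\ref{clm:connected}, $G[T]$ contains a red path from a red neighbour of one end of $Q$ to a red neighbour of the other end. Let $P=(p_1,\dots,p_h)$ be a shortest such path. Then $Q$ and $P$ together form a red cycle of even order.

All chords of $P$ are blue. The chords $p_ip_{i+3}$ form a linear forest with at least $h-3$ edges, so $h\le2d+2$ by Claim~\ref{clm:forest}. If $h=6$, adding $p_1p_6$ gives a linear forest with four edges, so $h\le5$ when $d=2$. Hence $h\le3d-1$ for every $d\ge2$, and~\eqref{eq:gap} follows from~\eqref{eq:move}. In particular, condition (b) holds.

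Next we show that $|C|-2|L|\ge2d$. If $|L|\ge2$, then by~\eqref{eq:gap} each of the $|L|$ components of $C-L$ has at least $d+1$ vertices, so $|C|-2|L|\ge d|L|\ge2d$. If $|L|\le1$, let $C'$ be empty or a red edge from $L$ to $T$, according as $|L|=0$ or $|L|=1$. Then~\eqref{eq:move} gives $|C|\ge4d$, which is enough.

So Lemma~\ref{lem:dissolve} partitions $V(C)$ into a blue cycle $Z$ of even order and $2d$ blue paths whose endvertices send only blue edges to $T$. Together with the single vertices of $S$, these are $|S|+2d=|T|$ paths. By Lemma~\ref{lem:close} with $A=T$, two blue cycles partition $G-V(Z)$, a contradiction.
\end{proof}

Any two edges form a linear forest, so by Claims~\ref{clm:forest} and~\ref{clm:done},
\begin{equation}\label{eq:oneblue}
\text{$G[T]$ has at most one blue edge.}
\end{equation}

Put $K=G[S_X\cup T_Y]$ and $K'=G[S_Y\cup T_X]$. These are blue complete bipartite graphs, and by~\eqref{eq:sizes} each has one more vertex in $T$ than in $S$. So for all $y\in T_Y$ and $x\in T_X$, the graphs $K-y$ and $K'-x$ are spanned by blue cycles. If $T_X=\{x\}$, then $S_Y=\emptyset$, and $G$ is partitioned by $C$, an edge $xy$ with $y\in T_Y$, and a blue cycle on $K-y$. Hence $|T_X|\ge2$, and by symmetry $|T_Y|\ge2$.

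Now let $L$ be the set of vertices of $C$ that send \emph{at most one} blue edge to $T$. Every vertex of $L$ has a red neighbour in $T$. Any two vertices of $T_Y$ are the ends of a Hamilton path of $K$, and the same holds for $T_X$ and $K'$. Therefore, for all $a\in X$ and $b\in Y$ in $V(C)\setminus L$,
\begin{equation}\label{eq:absorb}
\text{each of $K+a$ and $K'+b$ is spanned by a blue cycle.}
\end{equation}

\begin{claim}\label{clm:ab}
The cycle $C$ and the set $L$ satisfy conditions {\rm(a)} and {\rm(b)} of Lemma~\ref{lem:dissolve}.
\end{claim}

\begin{proof}
Condition (a) is immediate from~\eqref{eq:absorb}. Suppose that a red path $Q$ with ends $\ell,\ell'\in L$ violates (b).

First let $\ell\in X$ and $\ell'\in Y$. Then $Q$ has even order, so it spans $V(C)$. If a red neighbour $y\in T_Y$ of $\ell$ and a red neighbour $x\in T_X$ of $\ell'$ are joined in red, then the red cycle $Q+x+y$ and blue cycles on $K-y$ and $K'-x$ partition $G$. Otherwise, by~\eqref{eq:oneblue}, each of $\ell$ and $\ell'$ has only one red neighbour in $T$, and the edge between these neighbours $y$ and $x$ is blue. Then $|T_X|=|T_Y|=2$, and $G[T]$ has a red Hamilton path from $y$ to $x$. This path closes $Q$ to a red cycle, and $G[S]$ is a single edge. So two cycles partition $G$.

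Now let $\ell$ and $\ell'$ lie in the same class, say $Y$. Then $Q$ has odd order, and it misses exactly one vertex $a$ of $C$, with $a\in X\setminus L$. If $\ell$ and $\ell'$ have a common red neighbour $x\in T_X$, then the red cycle $Q+x$ and blue cycles on $K+a$ and $K'-x$ partition $G$. Otherwise $T_X=\{x,x'\}$, where $\ell x$ and $\ell'x'$ are red, and $S_Y$ consists of one vertex $y_0$. By~\eqref{eq:oneblue}, some $y\in T_Y$ is joined in red to both $x$ and $x'$. The path $(x,y,x')$ closes $Q$ to a red cycle. This cycle, a blue cycle on $K-y$ and the edge $ay_0$ partition $G$. Each case gives a contradiction.
\end{proof}

By Lemma~\ref{lem:dissolve} with $t=2$, we can partition $V(C)$ into a blue cycle $Z$ of even order and two blue paths whose endvertices lie outside $L$. The two paths cover a balanced set. So two of their four ends lie in $X$ and two lie in $Y$, where a one-vertex path contributes its vertex twice.

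Each of these ends has at least two blue neighbours in $T$. We can thus join the two ends in $X$ by blue edges to distinct vertices $y,y'\in T_Y$, and the two ends in $Y$ to distinct vertices $x,x'\in T_X$. Add a Hamilton path of $K$ from $y$ to $y'$ and a Hamilton path of $K'$ from $x$ to $x'$. This partitions $G-V(Z)$ into blue cycles. Each of them contains one of the two Hamilton paths, so there are at most two. With $Z$ we have three monochromatic cycles, and this contradiction proves Theorem~\ref{thm:three}.\qed

\section{Proof of Lemma~\ref{lem:dissolve}}\label{sec:dissolve}

Let $N=|C|$ and $k=|L|$, and identify the vertices of $C$, in cyclic order, with the integers modulo $N$. By (b), no two vertices of $L$ are consecutive. Again by (b), no two are at distance two on $C$. The case $N=2$ violates (a) if $L=\emptyset$, and (b) otherwise. If $N=4$, then $k\le1$ and (a) fails. So $N\ge6$ and $N\ge3k$, which gives $N-2k\ge2$.

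Below we allow a cycle of length two, formed by two copies of an edge. In the final partition it counts as that edge. It suffices to prove the following claim.

\begin{claim}\label{clm:F}
There is a blue multigraph $F$ on $V(C)$ whose components are two paths and at most one cycle, and in which every vertex of $L$ has degree two.
\end{claim}

Indeed, such an $F$ has $N-2$ edges, and at most $2k$ of them meet $L$. As $t\le N-2k$, we can delete $t-2$ edges that avoid $L$. What remains has $N-t$ edges, so it consists of exactly $t$ paths and at most one cycle. The vertices of $L$ still have degree two, and the cycle has even order because $G$ is bipartite.

\begin{proof}[Proof of Claim~\ref{clm:F}]
By (a), the edge $\{i,i+3\}$ is blue whenever $i+1,i+2\notin L$. Let $F_0$ be the multigraph with one such edge for each such $i$. Every vertex of $L$ has degree two in $F_0$. If $L=\emptyset$, then $F_0$ consists of one cycle or of three cycles, and deleting two suitable edges gives $F$. So assume that $k\ge1$.

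Follow the edges of $F_0$ from $i$ to $i+3$. No edge enters $\ell+1$ or $\ell+2$, and no edge leaves $\ell-1$ or $\ell-2$, for $\ell\in L$. Every other vertex is entered, respectively left, exactly once. So $F_0$ has exactly $2k$ path components, which we call \emph{strands}. It also has a cycle if $3\mid N$ and all vertices of $L$ are congruent modulo three. In that case the cycle is unique and consists of the residue class of $L$. In all other cases $F_0$ has no cycle.

Each strand has a \emph{start} of the form $\ell+1$ or $\ell+2$ and a \emph{finish} of the form $\ell-1$ or $\ell-2$. We say that these ends \emph{belong} to $\ell$. The ends $\ell\pm1$ are \emph{near}, and the ends $\ell\pm2$ are \emph{far}. The start and the finish of a one-vertex strand are regarded as different ends.

A \emph{link} is an edge between two starts, or between two finishes, of one of the following types.
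\begin{enumerate}[(L1)]
\item One end is near and the other is far, and they belong to distinct vertices of $L$ in the same class.
\item Both ends are near, and they belong to vertices of $L$ in different classes.
\end{enumerate}
All links are blue. Indeed, if $\{\ell+1,\ell'+j\}$ were red, with $\ell\neq\ell'$ and $j\in\{1,2\}$, then the red path
\[
(\ell,\ell-1,\dots,\ell'+j,\ \ell+1,\ell+2,\dots,\ell')
\]
would violate (b). The argument for finishes is symmetric. We obtain $F$ by adding links to $F_0$, using each end at most once. An end that has not been used is \emph{free}.

\medskip
\noindent\textbf{Case 1: $F_0$ has a cycle.}
The vertices of $L$ cut $C$ into $k$ arcs, which we number consecutively. The arc from $\ell$ to $\ell'$ contains two strands, one from $\ell+1$ to $\ell'-2$ and one from $\ell+2$ to $\ell'-1$. So each strand has one near and one far end, and we redirect it to run from its far end to its near end.

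For each class $W\in\{X,Y\}$ that meets $L$, list the arcs that begin in $W$ in increasing order. Link the near start in each of these arcs to the far start in the next arc of the list. Do the same for the finishes, using the list of arcs that end in $W$. Every link leads from the head of a strand to the tail of a strand in a later arc, so no cycle arises. Each list leaves one near and one far end free.

If only one class meets $L$, we now have two paths. Otherwise we have four paths, each with one near end. Link the two free near starts, and also the two free near finishes, by (L2). Again two paths result. Together with the cycle of $F_0$ they form $F$.

\medskip
\noindent\textbf{Case 2: $F_0$ has no cycle.}
For each class that meets $L$, list its vertices in $L$ as $\ell_1,\dots,\ell_p$, and link $\ell_i+1$ to $\ell_{i+1}+2$ for all $i<p$. If both classes meet $L$, link the two free near starts by (L2). Exactly two starts are still free, and we join them by an auxiliary edge $e$, which will be deleted at the end. We now have $k$ paths, whose ends are the $2k$ finishes.

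Treat the classes $W$ that meet $L$ one after the other. Among the free finishes that belong to vertices of $W$, there are equally many near and far ones, say $q$ of each. As long as $q\ge2$ and some link of type (L1) joins two of them on different paths, add such a link.

A near and a far finish of this kind fail to give such a link only if they belong to the same vertex of $L$, or are the two ends of one path. Each of these two relations is a matching. So the process can stop with $q\ge2$ only if $q=2$ and the two matchings are perfect and disjoint. In that event the four finishes are the ends of two paths, each of which can be closed by a link of type (L1). We close one of the two, choosing the one that contains $e$ if there is one, and say that $W$ is \emph{exceptional}. The two free finishes left for an exceptional class are the ends of one path, which is not affected when the other class is treated.

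Now each class that meets $L$ has one free near finish and one free far finish. If both classes meet $L$, link the two near ones by (L2). This creates a cycle only if they are the ends of one path, and hence only if neither class is exceptional.

Exactly two free ends remain, so we have one path and at most two cycles. There are two cycles only if both classes are exceptional. In that case, before the last link was added, the graph consisted of the two closed paths and the two paths we could have closed instead. By our choice, $e$ then lies on one of the cycles. So in every case, deleting $e$ leaves two paths and at most one cycle, as required.
\end{proof}

This completes the proof of Lemma~\ref{lem:dissolve}.

\section{Covering multipartite graphs with five cycles}\label{sec:multi}

\subsection{Preliminaries}

We use the diagonal bipartite Ramsey numbers of even cycles. The cases $h=2,3,4$ below are due to Beineke and Schwenk, to Zhang, Sun and Wu, and to Gholami and Rowshan, respectively. The cases $h\ge5$ are due to Yan and Peng. All of them are stated in~\cite[Section~1]{YP}.

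\begin{theorem}\label{thm:ramsey}
Every coloured $K_{5,5}$ contains a monochromatic cycle of length $4$. For $h\ge3$, every coloured $K_{2h,2h}$ contains a monochromatic cycle of length $2h$.
\end{theorem}

The next lemma makes up for the exception at $h=2$.

\begin{lemma}\label{lem:444}
Every coloured $K_{4,4,4}$ with classes $V_1,V_2,V_3$ has a monochromatic cycle that alternates between $V_3$ and $V_1\cup V_2$, and has exactly two vertices in $V_i$ for some $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Suppose not. Then for $i=1,2$ there is no monochromatic $4$-cycle between $V_i$ and $V_3$. Let $H_i$ be the graph on $V_3$ in which two vertices are adjacent if they have a common red neighbour in $V_i$. This neighbour is unique, and we call it the \emph{witness} of the edge. At most one vertex of $V_i$ sends three or more blue edges to $V_3$. So at least three vertices of $V_i$ are witnesses, and $H_i$ has at least three edges.

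Call a pair $zz''$ in $V_3$ \emph{$i$-blocked} if $H_i$ has edges $zz'$ and $z'z''$ with distinct witnesses. Such a pair is not an edge of $H_{3-i}$, as that would give a red $6$-cycle of the desired kind. Hence at most three of the six pairs are $i$-blocked.

Let $V_3=\{z_1,\dots,z_4\}$, and suppose that some $v\in V_i$ is joined in red to $z_1,z_2,z_3$. Any other witness in $V_i$ has at most one red neighbour among these three vertices. So we may assume that $z_1z_4$ and $z_2z_4$ are edges of $H_i$, with witnesses different from each other and from $v$. Then the four pairs $z_1z_2$, $z_1z_4$, $z_2z_4$ and $z_3z_4$ are $i$-blocked, which is impossible. By the symmetry of the colours, every vertex of $V_1\cup V_2$ therefore has exactly two red neighbours in $V_3$.

Thus each $H_i$ has four edges, with distinct witnesses. A triangle with a pendant edge would block five pairs, so $H_1$ and $H_2$ are $4$-cycles. The diagonals of $H_1$ are $1$-blocked, so $H_1=H_2$. Taking witnesses from $V_1$ for two of its edges, and from $V_2$ for the other two, gives a red $8$-cycle of the desired kind.
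\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

Let $G$ be a coloured fair complete multipartite graph on $n$ vertices. If some class has $n/2$ vertices, then $G$ has a spanning balanced complete bipartite subgraph, and Theorem~\ref{thm:three} gives three cycles. If some class has $(n-1)/2$ vertices, we take a vertex outside this class as a fourth cycle. This proves the second statement.

If $n$ is odd, deleting any vertex leaves a fair graph of even order. So it remains to find four cycles when $n$ is even and $G$ has at least three classes. As observed in~\cite{SS}, if there are four or more classes, merging the two smallest preserves fairness. We may therefore assume that $G$ is tripartite, with classes $V_1,V_2,V_3$ of sizes $n_1\ge n_2\ge n_3$.

By the first paragraph, it suffices to find a monochromatic cycle $Z$ such that one class contains exactly half of the vertices of $G-V(Z)$. Put
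\[
\sigma=n_2+n_3-n_1.
\]
Then $\sigma$ is even and $0\le\sigma\le n_3$. Any monochromatic cycle of order $\sigma$ in $G[V_2\cup V_3]$ can serve as $Z$. For $\sigma=0$ take the empty cycle, and for $\sigma=2$ take an edge. For $\sigma\ge6$, and for $\sigma=4$ with $n_3\ge5$, such a cycle is given by Theorem~\ref{thm:ramsey}.

The remaining case is $\sigma=n_3=4$, where $n_1=n_2\ge4$. Apply Lemma~\ref{lem:444} to $V_3$ and four vertices from each of $V_1$ and $V_2$, and let $Z$ be the resulting cycle. By symmetry, $Z$ has two vertices in $V_2$, some number $a$ in $V_1$, and $a+2$ in $V_3$. Then $G-V(Z)$ has $n_1-a$ vertices in $V_1$, and $(n_2-2)+(2-a)=n_1-a$ vertices outside $V_1$, as required.\qed

\section{Conclusion}\label{sec:conclu}

Theorem~\ref{thm:three} and Proposition~\ref{prop:lower} settle the two-colour cycle partition number of balanced complete bipartite graphs. For general fair multipartite graphs, our upper and lower bounds differ by one for each parity of $n$. The loss comes from the cycle $Z$ in Section~\ref{sec:multi}, whose only purpose is to make the remaining graph bipartite and balanced.

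\begin{problem}\label{prob:even}
Does every coloured fair complete multipartite graph of even order have a partition into three monochromatic cycles?
\end{problem}

A positive answer would give four cycles for odd order, which is optimal by Proposition~\ref{prop:lower}.

\medskip

Schaudt and Stein~\cite{SS} also asked when two cycles suffice, and proposed classes of equal size as a possible sufficient condition. The parity argument of Proposition~\ref{prop:lower} shows that this condition is not enough. Let $m\ge3$ be odd, and in $K_{m,m,m}$ colour the edges at one class red and all other edges blue. Both colours form bipartite graphs, so in a partition into two monochromatic cycles one cycle is a single vertex. The other has at most $2m$ vertices, and $2m+1<3m$. We do not know whether two cycles always suffice for $K_{m,m,m}$ when $m$ is even.

\end{document}
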